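# Tame algebras, 3-manifolds, and Skowroński's problem on simple connectedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1993 Skowroński asked whether a tame triangular algebra is simply connected if and only if its first Hochschild cohomology vanishes. We show that both implications fail, in every characteristic. The main step is a classification: the fundamental groups of triangular Schurian algebras with special biserial associated graded algebra are exactly the fundamental groups of compact orientable 3-manifolds. All these algebras are tame. We also prove the conjecture that classical tilting preserves simple connectedness, and show that it fails for tilting modules of projective dimension at most three.

## 1. Introduction

### Conventions

The field $k$ is algebraically closed, of any characteristic. Algebras are finite-dimensional, basic and connected. We write $A=kQ/I$ and compose paths from left to right. We regard $A$ as the $k$-category whose objects are the vertices of $Q$, with $A(x,y)=e_xAe_y$.

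The algebra $A$ is *triangular* if $Q$ has no oriented cycle, and *Schurian* if $\dim A(x,y)\le1$ for all $x,y$. It is *special biserial* if, in some presentation, at most two arrows start and at most two end at each vertex, and each arrow has a nonzero product with at most one arrow on each side. We put $\operatorname{gr}A=\bigoplus_i\operatorname{rad}^iA/\operatorname{rad}^{i+1}A$.

In a grading of $A$ by a group $G$, all $e_x$ have degree $1$. The grading is *connected* if every element of $G$ is the degree of a closed homogeneous walk at a base vertex. Connected gradings correspond to Galois coverings [CRS1]. We consider only locally bounded coverings. These correspond to gradings with homogeneous radical, a condition that is automatic for triangular algebras.

We call $A$ *simply connected* if it has no proper connected Galois covering. For triangular $A$, this means that the group $\pi_1(Q,I)$ of [MP] is trivial for every presentation.

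Cibils, Redondo and Solotar assemble all connected gradings into an *intrinsic fundamental group*, and compute it for several families in [CRS1]. For a triangular Schurian algebra it coincides with every $\pi_1(Q,I)$ [CRS2], and we denote it by $\pi_1(A)$. It is obtained from $\pi_1(Q)$ by identifying parallel nonzero paths.

### Previous results

**Skowroński's problem** [Sk, Problem 1]. *Is a tame triangular algebra $A$ simply connected if and only if $HH^1(A)=0$?*

There is always an embedding $\operatorname{Hom}(\pi_1(Q,I),k^+)\hookrightarrow HH^1(A)$ [AP]. The answer is known to be positive for:

- representation-finite algebras [BL];
- tame tilted and tame quasi-tilted algebras [AMP, ACT];
- algebras derived equivalent to hereditary algebras [LM2];
- special biserial algebras [ABL].

The fundamental group is free for standard representation-finite algebras [MP], for triangular presentations of the first kind [CP], and for triangular special biserial presentations [ABL]. Without tameness the equivalence is known to fail, since incidence algebras realize all finitely presented groups [Re].

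**The tilting conjecture** ([AMP]; see [LM1, $(P_2)$]). *If $A$ is simply connected and $T$ is a tilting module, then $\operatorname{End}_A(T)$ is simply connected.*

This is known for representation-finite $A$ [AS, LM1]. Le Meur [LM1] allows any finite projective dimension, and proves it when $T$ is connected to $A$ or $DA$ by mutations. The difficulty is to lift $T$ to a covering. Paquette, Prasad and Wehlau [PPW] lift rigid modules when the Galois group is finitely generated free. For torsion-free groups they lift the $\tau$-rigid modules reachable by mutation.

### New results

**Theorem A.** *For a group $G$ the following are equivalent.*

1. *$G$ is the fundamental group of a compact connected orientable 3-manifold, possibly with boundary.*
2. *$G\cong\pi_1(A)$ for a triangular Schurian algebra $A$ such that $\operatorname{gr}A$ is special biserial.*

*Every algebra as in (2) is tame.*

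**Theorem B.** *Let $M$ be a compact connected orientable 3-manifold and let $n\ge0$. There is a tame triangular algebra $A$ such that its intrinsic fundamental group and the fundamental groups of all its presentations are isomorphic to $\pi_1(M)$, while*
$$HH^1(A)\cong H^1(M,k)\oplus k^n .$$

Taking the Poincaré homology sphere and $n=0$ gives a tame triangular algebra with $HH^1(A)=0$ that is not simply connected. Taking $S^3$ and $n\geq 1$ gives a simply connected one with $HH^1(A)\ne0$. **Thus both implications in Skowroński's problem are false over every algebraically closed field.**

**Theorem C.**

1. *Every $\tau$-rigid module over any algebra $A$ lifts to every Galois covering of $A$.*
2. *Let $T$ be a basic tilting module of projective dimension at most one. Then $A$ and $\operatorname{End}_A(T)$ have connected Galois coverings with exactly the same groups. In particular, one is simply connected if and only if the other is.*
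3. *There are a simply connected triangular algebra $\Lambda$ and a tilting module $T$ of projective dimension at most three such that $\operatorname{End}_\Lambda(T)$ is triangular and not simply connected. In particular, simple connectedness is not a derived invariant.*

Three ideas are borrowed. Our triangle relations, and the use of degeneration to prove tameness, are modelled on weighted surface algebras [ES]. Lemma 6.1 is a graded version of the matrix reduction of Kleiner–Roiter and Drozd. Dugas [Du] used spherical twists to obtain tilting objects that break a symmetry of an algebra.

## 2. Weaves and their algebras

**Lemma 2.1.** *If $\operatorname{gr}A$ is special biserial, then $A$ is tame.*

*Proof.* Special biserial algebras are tame [WW]. Choose a basis of $A$ adapted to the radical filtration, and rescale the $i$-th layer by $t^i$. At $t=0$ the structure constants become those of $\operatorname{gr}A$, so $A$ degenerates to $\operatorname{gr}A$. By Geiss's theorem [Ge], an algebra with a tame degeneration is tame. ∎

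A *weave* is a finite totally ordered set of vertices with an indexed family of nonempty subsets, called *strands*, such that each vertex lies on one or two strands. A vertex on two strands is a *crossing*. A vertex on one strand is a *spacer*.

The quiver $Q$ of a weave has one arrow $x\to y$ for each strand on which $x<y$ are consecutive. It has no oriented cycle. A path is *straight* if its arrows belong to one strand. We write $[x,y]_a$ for the straight path from $x$ to $y$ on the strand $a$. A *turn* is a path of length two that is not straight.

A *cell* is a pair of parallel paths of one of two kinds.

- A *bigon* is a pair $([x,y]_a,[x,y]_b)$ with $a\ne b$.
- A *triangle* consists of a turn $x\to m\to y$, with arrows on strands $b$ and $c$, and a path $[x,y]_a$ on a third strand $a$.

Given a set of cells, let $X$ be the 2-complex obtained from $Q$ by attaching a disc along $uv^{-1}$ for each cell $(u,v)$.

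We also use a second 2-complex $Y$. Its vertices are the strands. Its edges are the crossings, and we write $x=ab$ if $x$ lies on $a$ and $b$. A bigon gives a disc bounded by the edges $x,y$. A triangle gives a disc bounded by $x=ab$, $m=bc$ and $y=ac$.

The complexes $X$ and $Y$ are homotopy equivalent. To see this, pull the two strands apart at each crossing and join them by a new edge. Collapsing the new edges gives $X$, and collapsing the strands gives $Y$.

In §5 we also *mark* some straight paths that belong to no cell. The straight paths of the cells, together with the marked paths, are called *intervals*. A weave with cells and marked paths is *clean* if:

- all intervals have length at least two, and those of triangles have length at least three;
- no interval is a subpath of another one, where intervals of different cells count as different.

For a clean weave, call a path *allowed* if it has length at most one, is a subpath of an interval, or is the turn of one of the triangles. Subpaths of allowed paths are allowed. Both paths of a cell are maximal allowed paths, and each path belongs to at most one cell.

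Hence the non-allowed paths, together with the differences $u-v$ for the cells $(u,v)$, span an admissible ideal $I$. The *algebra of the weave* is $A=kQ/I$. It has a basis consisting of the allowed paths, with the two paths of each cell identified.

Every turn lies in $\operatorname{rad}^3A$. So $\operatorname{gr}A$ is special biserial, and **the algebra of a clean weave is tame and triangular**.

**Lemma 2.2.** *Let $A$ be the algebra of a connected clean weave with marked paths $p_1,\dots,p_n$. Suppose that each $p_i$ is parallel to an arrow $\alpha_i$ and homotopic to it in $X$. Suppose also that every other pair of distinct parallel allowed paths is a cell.*

*Then the intrinsic fundamental group of $A$ and the fundamental groups of all its presentations are isomorphic to $\pi_1(X)$, and $HH^1(A)\cong H^1(X,k)\oplus k^n$.*

*Proof.* The radical annihilates $p_i$ on both sides. So the substitutions $\alpha_i\mapsto\alpha_i+\mu_ip_i$, with $\mu_i\in k$, leave all paths of length at least two unchanged, and define automorphisms of $A$. Likewise there is a derivation $\partial_i$ sending $\alpha_i$ to $p_i$ and all other arrows to zero.

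*Presentations.* After normalizing the idempotents, a presentation sends each arrow to a nonzero multiple of itself, plus a multiple of $p_i$ in the case of $\alpha_i$. Up to an automorphism of $A$ and a rescaling of arrows, it is therefore the given presentation. The minimal non-monomial relations of that presentation are the cells, so its fundamental group is $\pi_1(X)$.

*Gradings.* In any grading, the arrows other than the $\alpha_i$ are homogeneous. So is $p_i$, because $\operatorname{rad}^2A$ is homogeneous. Choose homogeneous elements $\alpha_i'=\alpha_i+\mu_ip_i$. The degrees of the arrows, with $\alpha_i'$ in place of $\alpha_i$, have equal products along the two paths of every cell. They therefore define a functor from the fundamental groupoid of $X$ to the grading group $G$.

Since $\alpha_i$ and $p_i$ are homotopic, $\alpha_i'$ and $p_i$ have the same degree. Thus each $A(x,y)$ lies in a single degree, and automorphisms fixing the vertices preserve all degrees. Gradings are exactly such functors, and a grading is connected exactly when $\pi_1(X)\to G$ is onto.

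So the canonical $\pi_1(X)$-grading has a unique morphism to every connected grading; that is, it is universal in the sense of [CRS3]. By [CRS3, §2], the group of a universal grading is the intrinsic fundamental group.

*Derivations.* The space $HH^1(A)$ consists of the derivations vanishing on all $e_x$, modulo the inner derivations by elements of $\bigoplus_x ke_x$. Such a derivation is uniquely a combination of the $\partial_i$ plus a diagonal derivation $\alpha\mapsto\lambda(\alpha)\alpha$. A function $\lambda$ on arrows defines a derivation exactly when it is a cellular 1-cocycle on $X$. The inner derivations are the coboundaries. ∎

## 3. Every orientable 3-manifold group occurs

We build a clean weave step by step, without marked paths. To *append* a vertex is to add it after all existing vertices.

### 3.1. Fronts and moves

At each stage we keep a *front*. This is a set $\Gamma$ of crossings that forms a simple subgraph of $Y$ and satisfies:

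**(F)** On each strand, the crossings in $\Gamma$ come strictly after the initial vertices of all intervals on that strand.

The edges of $\Gamma$ are totally ordered, so an edge can be *first* or *last at* a vertex of $\Gamma$. The induced cyclic orders at the vertices make $\Gamma$ a ribbon graph.

Suppose that $x\in\Gamma$ is first at $a$. Suppose we append a crossing $y$ on $a$, create the interval $[x,y]_a$, and remove $x$ from $\Gamma$. By (F), the new interval begins and ends strictly later than all earlier intervals on $a$. So no interval becomes a subpath of another, and (F) persists, also when $y$ is added to $\Gamma$. After the start, all intervals will be created in this way.

**Start.** We begin with a disjoint union of *cups*. A cup has vertices $z<u_1<u_2<w_1<w_2<v_1<v_2$ and four strands
$$s_{ii}=(z,u_i,w_i,v_i),\qquad s_{ij}=(u_i,v_j)\quad(i\ne j).$$
It has two triangles $(z\to u_j\to v_i,\ [z,v_i]_{s_{ii}})$, where $\{i,j\}=\{1,2\}$. Its complex $Y$ is a square cut into two triangles by the diagonal $z$. Its front is the boundary $\{u_1,v_1,u_2,v_2\}$ of this square.

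**Copies and rounds.** If $x=ab$ is first at both ends, to *copy* $x$ means to append a crossing $x'=ab$, add the bigon from $x$ to $x'$, and replace $x$ by $x'$ in $\Gamma$.

A *round* appends two spacers to every strand of $\Gamma$ and then copies all edges of $\Gamma$ in order. It leaves the ordered graph $\Gamma$ unchanged. Afterwards, the edges of $\Gamma$ at $a$ form a final segment of the strand $a$.

We use the following five moves, and **perform two rounds after the start and after every move**.

- **Refresh.** If $x=ab$ is first at both ends, append two spacers to each of $a$ and $b$, and copy $x$. This edge becomes last. The ribbon structure does not change.

- **Birth.** Perform a round. At a chosen moment during it, append a new crossing and add it to $\Gamma$. It joins either two non-adjacent vertices of $\Gamma$, or a vertex of $\Gamma$ and a new strand. The new edge can take any position in the total order.

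- **Death.** Remove an edge from $\Gamma$.

- **Slide.** Let $x=ab$ and $m=bc$, with $a,c$ distinct and non-adjacent. Suppose that $x$ is first at $a$, that $m$ immediately follows $x$ at $b$, and that $m$ is last at $c$. Append two spacers to $a$, and then a crossing $y=ac$. Because of the preceding round, $x\to m\to y$ is a turn. Add the triangle $(x\to m\to y,\ [x,y]_a)$, and replace $x$ by $y$ in $\Gamma$.

- **Cap.** Suppose that a component of $\Gamma$ is a 4-cycle $u_1,v_1,u_2,v_2$ with $u_i<v_j$ for all $i,j$. Let $s_{ij}$ be the strand containing $u_i$ and $v_j$. Insert a spacer between $u_i$ and $v_i$ on $s_{ii}$. (The arrow being subdivided was made by the last round, so it lies in no turn of a cell.) Append a crossing $z=s_{11}s_{22}$, and add the two triangles $(u_i\to v_j\to z,\ [u_i,z]_{s_{ii}})$, where $\{i,j\}=\{1,2\}$. Remove the cycle from $\Gamma$.

A strand that ceases to be a vertex of $\Gamma$ is never used again. The spacers give every interval length at least three, so the weave stays clean.

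In a slide, $y$ immediately follows $m$ at $c$. So this move is the usual slide of the end of $x$ along $m$ in a ribbon graph.

Copies, slides and births of pendant edges are elementary expansions of $Y$, so they preserve its homotopy type. In $Y$, a copy is homotopic to its original, and the edge $y$ of a slide is homotopic to the path $xm$. A cap attaches a disc along its 4-cycle.

**Lemma 3.1.** *The algebra of a weave built in this way is Schurian.*

*Proof.* The algebra is spanned by straight paths. So it suffices to consider two crossings $x<y$ of the same strands $a,b$. If $y$ is the copy of $x$, the two straight paths between them form a bigon. Otherwise we show that $[x,y]_a$ properly contains an interval, and so is not allowed.

If $x$ has a copy $x'$, then $x'<y$, because no other crossing of $a$ and $b$ is created while $x$ is in $\Gamma$. Then $[x,x']_a$ is such an interval.

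If $x$ has no copy, then it is the first vertex of a cup or it left $\Gamma$ in some move. The next crossing of $a$ and $b$ was created in a later move. Two rounds took place in between, while $a$ was a vertex of $\Gamma$. The second of them created an interval on $a$ lying strictly between $x$ and $y$. ∎

The next lemma removes the order conditions from the moves.

**Lemma 3.2.** *Each of the following can be achieved by a sequence of moves.*

- *(a) Subdivide any edge of $\Gamma$.*
- *(b) Attach a pendant edge in any corner of the ribbon graph $\Gamma$, or a path of length three between any two corners.*
- *(c) If $m\neq x$ follows $x$ in the cyclic order at a vertex, slide that end of $x$ along $m$, at the cost of subdividing $x$ only.*
- *(d) If a component of $\Gamma$ is a cycle, remove it from $\Gamma$ and, up to homotopy, attach a disc to $Y$ along it.*

*Operations (a) and (c) use only elementary expansions of $Y$.*

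*Proof.* By repeatedly refreshing the least edge, we can make any given edge least, or greatest.

(a) We may assume that $x=ab$ is first at $a$. Create a pendant edge $m=bc$ immediately after $x$, and slide $x$ along $m$. This replaces $x$ by the path with edges $y=ac$ and $m=cb$. The edge $y$ is last at both its ends, and $m$ takes the place of $x$ at $b$. The linear orders at the other vertices are unchanged.

(b) A birth can put a pendant edge in any corner. To attach a path, create two pendant edges and join their free ends.

(c) Let $b$ be the common vertex and let $m=bc$. Subdivide $x$ into three edges, and now write $x=ab$ for the piece at $b$. Then $a$ is bivalent and its other neighbour $a'$ is a new vertex, so $a$ is not adjacent to $c$.

Make $m$ the greatest edge. It is then last at $c$ and immediately follows $x$ at $b$. If $x$ is not first at $a$, then $aa'$ is. In that case, subdividing $aa'$ as in (a) makes $x$ first at $a$, without changing the linear orders at $b$ and $c$. Now slide.

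(d) Suppose that the cycle has length at least four. Starting at its greatest edge, walk along it as long as the edges decrease:
$$x_0>x_1>\dots>x_r.$$
The edge $x_r$ is first at both ends. If $r\ge2$, refresh it. It then becomes last at both ends, and $x_{r-1}$ becomes first at both ends.

So in all cases we obtain adjacent edges $x,m$, with $x$ first at both ends and $m$ last at both ends. Slide $x$ along $m$, and remove the now pendant edge $m$. The result is a shorter cycle, freely homotopic in $Y$ to the old one.

We thus reach a cycle with three edges $p<q<r$. Subdivide $p$ as in (a), taking for $a$ the common vertex of $p$ and $q$. The new 4-cycle satisfies $m<y>q<r>m$, so it can be capped. ∎

### 3.2. Proof of (1) ⇒ (2) in Theorem A

Obtain the 3-manifold $M$ from a handlebody $H$ of genus $g\ge1$ by attaching 2-handles and then 3-handles. Let $\mathcal B$ be the system of disjoint attaching curves of the 2-handles. Choose $g$ disjoint meridians of $H$ with connected complement in $\partial H$.

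From each component of $\partial H\setminus\mathcal B$ remove one small open disc, away from the meridians. Call the resulting oriented surface $\Sigma$. Let $\mathcal A$ consist of the meridians and of curves parallel to all but one of the boundary circles of $\Sigma$. Killing $\mathcal A$ in $\pi_1(\Sigma)$ gives $\pi_1(H)$, so
$$\pi_1(M)\cong\pi_1(\Sigma)/\langle\!\langle\mathcal A,\mathcal B\rangle\!\rangle .$$

Every component of $\Sigma\setminus\mathcal A$ contains a boundary circle of $\Sigma$. Collapsing from these circles gives a *spine* $\Gamma_{\mathcal A}\supset\mathcal A$, that is, an embedded graph of which $\Sigma$ is a regular neighbourhood. Since $\chi(\Sigma)<0$, we can make it trivalent by pruning leaves and moving ends of edges into general position. In the same way we obtain a trivalent spine $\Gamma_{\mathcal B}\supset\mathcal B$.

Start with one cup for each curve of $\mathcal A$. By Lemma 3.2(a,b), enlarge the front to a subdivision of the ribbon graph $\Gamma_{\mathcal A}$. Up to homotopy, $Y$ is now this graph with discs attached along $\mathcal A$. Hence:

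**(∗)** The ribbon graph $\Gamma$ is embedded as a spine of $\Sigma$, and $\pi_1(\Sigma)\cong\pi_1(\Gamma)\to\pi_1(Y)$ is onto with kernel $\langle\!\langle\mathcal A\rangle\!\rangle$.

Copies, subdivisions and slides preserve (∗). Indeed, we perform them in $\Sigma$ as well, and each new edge is homotopic to the same path in $\Sigma$ as in $Y$.

Any two trivalent spines of $\Sigma$ are related by isotopies and Whitehead moves. This is the dual form of the theorem that ideal triangulations are connected by flips [Ha].

A Whitehead move on an edge $e$ from $b$ to $c\neq b$ is a composite of slides. Take the edge end that precedes $e$ in the cyclic order at $b$. Slide it along the whole of $e$, and then onto an interior point of the edge that follows $e$ at $c$. After subdivision, this is a finite sequence of the operations in Lemma 3.2(c).

We can therefore reach a subdivision of $\Gamma_{\mathcal B}$ with (∗) still true. Remove from the front all edges outside $\mathcal B$, and apply Lemma 3.2(d) to each remaining cycle. The final weave satisfies
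$$\pi_1(X)\cong\pi_1(Y)\cong\pi_1(M).$$
Its algebra $A$ is Schurian by Lemma 3.1, and $\operatorname{gr}A$ is special biserial. By Lemma 2.2, $\pi_1(A)\cong\pi_1(M)$. ∎

## 4. Only orientable 3-manifold groups occur

We prove (2) ⇒ (1) in Theorem A. Let $A=kQ/I$ be triangular and Schurian, with $\operatorname{gr}A$ special biserial. We may assume that $Q$ has an arrow.

**Step 1: a weave.** At each vertex, the pairs of arrows $(\beta,\gamma)$ with $\beta\gamma\notin\operatorname{rad}^3A$ form a partial matching of incoming with outgoing arrows. Extend it to a maximal matching. Following these matchings partitions the arrows into strands, with at most two strands through each vertex. So $Q$ is the quiver of a weave, and every turn lies in $\operatorname{rad}^3A$.

Since $A$ is Schurian, a nonzero turn is proportional to a longer path. Hence a longest nonzero path between two vertices is straight. In particular, a nonzero turn $\beta\gamma$ is proportional to a straight path $p$ of length at least three.

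No other nonzero path is parallel to an arrow. So a nonzero straight path parallel to $\beta\gamma$ can neither begin with $\beta$ nor end with $\gamma$. Thus $p$ is unique, and $(\beta\gamma,p)$ is a triangle.

Take as cells all triangles and bigons made of nonzero paths. Substituting $p$ for $\beta\gamma$ lengthens a nonzero path, so repeated substitution makes it straight. It follows that
$$\pi_1(A)=\pi_1(X)\cong\pi_1(Y).$$

**Step 2: the position of the intervals.** Record a path by the word of its junctions, writing $\mathsf s$ for a straight junction and $\mathsf t$ for a turn. A substitution replaces a letter $\mathsf t$ by $\mathsf s^l$ with $l\ge2$, and switches each adjacent letter.

Two substitutions give
$$\mathsf{sts}\ \longrightarrow\ \mathsf t\,\mathsf s^{l}\,\mathsf t\ \longrightarrow\ \mathsf s^{l'}\,\mathsf t\,\mathsf s^{l-1}\,\mathsf t,$$
which again contains $\mathsf{sts}$. Since path lengths are bounded, no nonzero path contains $\mathsf{sts}$.

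Next, $\mathsf{tss}\to\mathsf s^l\mathsf{ts}$ excludes $\mathsf{tss}$, and symmetrically $\mathsf{sst}$. Then $\mathsf{ts}\to\mathsf s^l\mathsf t$ excludes $\mathsf{ts}$, and symmetrically $\mathsf{st}$. Finally, $\mathsf{ttt}\to\mathsf s^{l+1}\mathsf t$ excludes $\mathsf{ttt}$.

This has two consequences.

- The intervals of a bigon are maximal nonzero paths. Indeed, if an arrow extends them, one of the two extensions contains $\mathsf{ts}$ or $\mathsf{st}$.
- The interval $p$ of a triangle $(\beta\gamma,p)$ has no nonzero straight extension $\alpha p\alpha'$ by arrows at both ends. Indeed, $\alpha\beta\gamma\alpha'$ would have the word $\mathsf{ttt}$.

So no interval extends another at both ends. Moreover, if a triangle interval and a bigon interval on one strand have the same initial vertex, or the same final vertex, then the triangle interval is strictly shorter.

**Step 3: thickening $Y$.** Take an oriented 3-ball for each strand $a$, and an oriented cylinder $\mathbb R\times\mathbb R/\mathbb Z$ in its boundary. Place the $i$-th vertex of $a$ at $(i,0)$. Draw an arc for each corner at $a$ of a 2-cell of $Y$, as follows.

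- An interval from the $i$-th to the $j$-th vertex gives the line segment from $(i,0)$ to $(j,1)$.
- An arrow of $a$ that is the first arrow of the turn of a triangle gives an arc between its ends, just above the axis.
- An arrow of $a$ that is the second arrow of such a turn gives an arc just below the axis.

Each arrow is used at most once in each of the last two ways. Two segments could cross only if one interval extended the other at both ends. So the arcs meet only at endpoints.

At a crossing $x=ab$ there is at most one cell of each of the following eight types:

- a bigon $\iota$ starting at $x$, and a bigon $\phi$ ending at $x$;
- triangles $\iota_a,\iota_b$ starting at $x$ and $\phi_a,\phi_b$ ending at $x$, where the index is the strand of the interval;
- triangles $\mu_{ab},\mu_{ba}$ whose turn passes at $x$ from $a$ to $b$, respectively from $b$ to $a$.

By Step 2, the counterclockwise order of the corresponding arcs at $x$, on the ball of $a$, is
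$$(\iota_b,\ \iota,\ \iota_a,\ \mu_{ab},\ \phi_b,\ \phi,\ \phi_a,\ \mu_{ba}),$$
with absent cells omitted. Exchanging $a$ and $b$ reverses this cyclic order.

We can therefore join the two balls at $x$ by a 1-handle compatible with their orientations, and connect corresponding arcs along it without crossings. This yields an orientable handlebody with disjoint simple closed curves on its boundary, one for each 2-cell of $Y$. Attaching 2-handles along them gives a compact orientable 3-manifold with fundamental group $\pi_1(Y)$.

Together with Lemma 2.1 and §3, this proves Theorem A. ∎

## 5. Proof of Theorem B

Consider the weave $W$ on the vertices $1,\dots,11$ with strands
$$a=(1,2,4,6,8,9,11),\quad b=(1,3,5,7,9,10,11),\quad c=(3,6,10),\quad d=(2,7).$$
Give it the five cells
$$(1\to3\to6,\ [1,6]_a),\qquad(1\to2\to7,\ [1,7]_b),\qquad(2\to7\to9,\ [2,9]_a),$$
$$([3,10]_b,\ [3,10]_c),\qquad(6\to10\to11,\ [6,11]_a).$$
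Mark the path $p=[9,11]_b$. It is parallel to the arrow $\alpha=[9,11]_a$.

The intervals on $a$ are $[1,6],[2,9],[6,11]$. Those on $b$ are $[1,7],[3,10],[9,11]$. There is one interval on $c$ and none on $d$. So $W$ is clean.

The pairs of vertices sharing two strands are $\{1,9\}$, $\{1,11\}$, $\{3,10\}$ and $\{9,11\}$. No allowed path joins $1$ to $9$ or to $11$. So the only pairs of distinct parallel allowed paths are the cells and $(\alpha,p)$.

In $Y$, the edges $1,2,3$ form a spanning tree. The five cells successively kill the remaining edges $6,7,9,10,11$. Thus $X$ is simply connected, and Lemma 2.2 applies. **The algebra of $W$ is tame, triangular and simply connected, and its first Hochschild cohomology is $k$.**

Now take the weave constructed for $M$ in §3, and place $n$ copies of $W$ after it. Merge one strand from each of these weaves into a single strand. This adds $n$ connecting arrows, which lie in no interval and create no parallel allowed paths.

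The new complex $X$ is homotopy equivalent to the wedge of the old ones, so $\pi_1(X)\cong\pi_1(M)$. Lemma 2.2 now gives Theorem B. ∎

**A small example for the other implication.** Suppose that $\operatorname{char}k\ne2$. Take arrows $c:0\to1$, $a_1,a_2:1\to2$, $b_1,b_2:2\to3$ and $d:3\to4$, with relations
$$a_1b_2=a_2b_1=0,\qquad ca_1=ca_2,\qquad b_1d=b_2d .$$
All paths of length three vanish. The radical of each indecomposable left or right projective is a sum of at most two uniserial modules, with zero or simple intersection. So the algebra is biserial, and biserial algebras are tame [CB].

The two zero relations force a derivation vanishing on the vertices to act diagonally on the $a_i$ and the $b_i$. The other two relations make it scalar on each pair, hence inner. So $HH^1=0$. However, exchanging the indices $1$ and $2$ is an involution, and its eigenspaces form a connected $\mathbb Z/2$-grading.

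## 6. Tilting

Fix a $G$-grading of $A$ with homogeneous radical. A right module lifts to the associated covering exactly when it admits a compatible grading. A map $\varphi:P\to P'$ of graded modules has degree $g$ if $\varphi(P_h)\subset P'_{gh}$ for all $h$. To *shift* a graded module is to multiply all its degrees on the left by a fixed element.

Let $f:P^1\to P^0$ be a map of finitely generated projective modules, and let $P=P^1\oplus P^0$. Inside $\operatorname{End}_A(P)$ put
$$E=\operatorname{End}_A(P^1)\times\operatorname{End}_A(P^0),\qquad H=\operatorname{Hom}_A(P^1,P^0).$$
Brackets denote commutators in $\operatorname{End}_A(P)$.

**Lemma 6.1.** *Suppose that $[E,f]=H$. After conjugating $f$ by a unit of $E$, there are gradings of $P^1$ and $P^0$ for which $f$ has degree $1$. Moreover, the centralizer of $f$ in $E$ is then $S\oplus J$, where $S$ is a semisimple unital subalgebra in degree $1$ and $J$ is a graded nilpotent ideal.*

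*Proof.* We maintain gradings of $P^1,P^0$ and data $(f,f_0,N,S,J)$ with the following properties.

1. $N$ is a graded subspace of $H$. The set $R=\{r\in E:[r,f]\in N\}$ is a subalgebra, and $N$ is an $R$-bimodule.
2. $R=S\oplus J$, with $S$ a semisimple unital subalgebra in degree $1$ and $J$ a graded nilpotent ideal.
3. $f_0\in H$ has degree $1$ and commutes with $S$, and $f-f_0\in N$.

The hypothesis gives $[R,f]=N$.

Initially, grade $P^1$ and $P^0$ as sums of modules $e_xA$. Take $N=H$, $f_0=0$ and $J=\operatorname{rad}E$, and let $S$ consist of the matrices with entries in $\bigoplus_x ke_x$. If $N=0$, we are done. So it suffices to decrease $\dim N$ whenever $N\neq0$.

The quotient $N/(JN+NJ)$ is a nonzero graded semisimple $S$-bimodule. Hence $N=C\oplus N'$, where $N'\supset JN+NJ$ is a graded $R$-bimodule and $C$ is a simple $S$-bimodule lying in a single degree. Write $f=f_0+c+n'$ with $c\in C$ and $n'\in N'$. For $s\in S$ and $j\in J$,
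$$[s+j,f]\equiv[s,c]+[j,f_0]\pmod{N'}.\tag{†}$$

*Case 1: $[J,f_0]\not\subset N'$.* The map $J\to N/N'$, $j\mapsto[j,f_0]$, is a nonzero map of $S$-bimodules, so it is onto. Choose $j$ with $[j,f_0]\equiv-c$, and put $u=1+j$. Then
$$f'=ufu^{-1}=f+[j,f]u^{-1}\equiv f_0\pmod{N'}.$$

Conjugation by $u$ preserves $R$ and $N$, so $[r,f']\in N'$ implies $r\in R$. Consequently
$$\{r\in E:[r,f']\in N'\}=S\oplus J',\qquad J'=\{j\in J:[j,f_0]\in N'\}.$$
This is a subalgebra, being the kernel of a derivation $R\to N/N'$, and $J'$ is graded. Pass to $(f',f_0,N',S,J')$.

*Case 2: $[J,f_0]\subset N'$.* By (†) and $[R,f]=N$, we have $[S,c]=C$. Write $C=eCe'$ with $e,e'$ primitive central idempotents of $S$. If $e=e'$, then $C$ is isomorphic to the regular bimodule of a matrix algebra. This is impossible, because commutators have trace zero. So $e\ne e'$.

Shift the summand $eP$ so that $C$ lies in degree $1$. Since $S$ and $f_0$ commute with $e$, they stay in degree $1$. The spaces $J$ and $N'$ stay graded, because they are the sums of their Peirce components with respect to $e$.

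Let $Z=\{s\in S:[s,c]=0\}$, and write $Z=S'\oplus\operatorname{rad}Z$ with $S'$ semisimple. By (†), $\{r\in E:[r,f]\in N'\}=Z\oplus J$. Pass to $(f,\ f_0+c,\ N',\ S',\ \operatorname{rad}Z\oplus J)$. ∎

### Proof of Theorem C(1)

A module is $\tau$-rigid exactly when its minimal projective presentation $f$ is a presilting complex [AIR, §3]. This means that $[E,f]=H$. By Lemma 6.1, its cokernel is gradable. ∎

### Proof of Theorem C(2)

Suppose that the grading of $A$ is connected. Apply Lemma 6.1 to the minimal projective resolution of $T$. Then $T$ is graded, and $B=\operatorname{End}_A(T)$ is a graded quotient of $S\oplus J$. So $B$ has a homogeneous radical and a complete set of primitive orthogonal idempotents of degree $1$. We show that this grading of $B$ is connected.

We use the standard facts that $B$ is connected, and that $T$ is a tilting left $B$-module of projective dimension at most one with endomorphism ring $A$.

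Shift the indecomposable summands of $T$ so that a spanning tree of nonzero homogeneous morphisms of $B$ has degree $1$. The degrees of closed homogeneous walks in $B$ then form the subgroup $L$ generated by all degrees occurring in $B$.

For each coset $Lg$, the sum $\bigoplus_{h\in Lg}T_he_x$ is a $B$-submodule of $Te_x$. The $B$-module $Te_x$ is indecomposable, because $e_xAe_x$ is local. So its degrees lie in a single coset $Lg_x$.

A nonzero element of $A(x,y)$ of degree $g$ acts nontrivially on $T$, and therefore $g_xgg_y^{-1}\in L$. Thus every closed homogeneous walk of $A$ at $x$ has its degree in $g_x^{-1}Lg_x$. The grading of $A$ is connected, so $L=G$.

Hence $B$ has a connected Galois covering with group $G$. The same argument, applied to the tilting $B$-module $T$, gives the converse. ∎

### Proof of Theorem C(3)

Let $K$ be a triangulation of the Poincaré homology sphere. Let $\mathcal P$ be its poset of nonempty faces, and let $B$ be the incidence algebra of $\mathcal P$. It has global dimension at most three.

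View $B$-modules as functors on $\mathcal P$. The projective $P_\sigma$ has value $k$ on the faces $\rho\ge\sigma$. The injective $I_\sigma$ has value $k$ on the faces $\rho\le\sigma$. Let $\underline k$ be the constant functor.

The simplicial boundary makes the modules $\bigoplus_{\dim\sigma=i}P_\sigma$ into a projective resolution of $\underline k$: its value at $\rho$ is the chain complex of the simplex $\rho$. Hence
$$\operatorname{Ext}^*_B(\underline k,\underline k)\cong H^*(K,k)\cong H^*(S^3,k).$$

Apply the Nakayama functor $\nu$ to this resolution. The value at $\rho$ is the chain complex of $K$ relative to the complement of the open star of $\rho$. Its homology is $k$ in degree three, generated by the image of the fundamental class. So $\nu\underline k\cong\underline k[3]$ in the derived category.

Thus $\underline k$ is a 3-spherical object. By [ST], the twist
$$t(U)=\operatorname{cone}\bigl(\operatorname{RHom}(\underline k,U)\otimes\underline k\to U\bigr)$$
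is an autoequivalence of $D^b(B)$.

We have $t(I_\sigma)=N_\sigma[1]$, where $N_\sigma$ is the kernel of the surjection $\underline k\to I_\sigma$. Therefore $N=\bigoplus_\sigma N_\sigma$ has no higher self-extensions and generates $D^b(B)$. Moreover, $\operatorname{Hom}(N_\sigma,N_\rho)$ is spanned by the inclusion if $\rho\le\sigma$, and is zero otherwise.

Fix a vertex $v$ of $K$. Add to $\mathcal P$ an element $\omega$ lying below every face except $v$, and let $\Lambda$ be the incidence algebra of the new poset. The fundamental group of an incidence algebra is that of its order complex [Re]. Here the order complex is $K$ with a cone attached along the complement of an open ball. It is homotopy equivalent to $S^3$, so $\Lambda$ is simply connected.

Extension by zero sends projective $B$-modules to projective $\Lambda$-modules, and $P_\omega$ restricts to $N_v$. Hence
$$\operatorname{Ext}^*_\Lambda(N_\sigma,P_\omega)=\operatorname{Ext}^*_B(N_\sigma,N_v),\qquad \operatorname{Hom}_\Lambda(P_\omega,N)=0 .$$
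So $T=N\oplus P_\omega$ has no higher self-extensions and generates $D^b(\Lambda)$. It is a tilting module of projective dimension at most three.

Up to passing to the opposite algebra, $\operatorname{End}_\Lambda(T)$ is the incidence algebra of $\mathcal P$ with a new minimal element covered only by $v$. This poset deformation retracts onto $\mathcal P$. So $\operatorname{End}_\Lambda(T)$ has fundamental group $\pi_1(K)$, which has order $120$. ∎

## 7. What remains open

We do not know whether every tame triangular Schurian algebra has a 3-manifold group as its fundamental group. Theorem A proves this when the associated graded algebra is special biserial. Theorem C leaves open the case of tilting modules of projective dimension two.
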